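\documentclass[10pt,leqno]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\T{\mathbb T}
\newcommand\D{\mathbb D}
\newcommand\e{{\rm e}}
\newcommand\eps{\varepsilon}
\newcommand\qed{\hfill $\square$}
\renewcommand\Re{{\rm Re}\,}
\renewcommand\Im{{\rm Im}\,}

\title{\bf Exact asymptotics for the approximation numbers of composition operators associated with lens maps and polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent{\bf Abstract.} \emph{We compute the approximation numbers of the composition operator of a lens map on the Hardy space $H^2$, up to a relative error $O(\e^{-\delta\sqrt n})$. For the lens map of parameter $\theta$, they are equivalent to $\theta^{-1/2}\exp\big(-\frac{\pi(1-\theta)}{2}\sqrt{n/\theta}\big)$. We also obtain an equivalent $K\e^{-c\sqrt n}$, with formulas for $c$ and $K$, for every conformal map onto a curvilinear polygon inscribed in the unit circle. This closes the gap between two bounds of Queff\'elec and Seip.}

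\section{Introduction}

This work takes up a problem studied in \cite{LQR1}, \cite{LLQR}, \cite{LQR2} and \cite{QS}: how fast do the approximation numbers of a composition operator decrease when its symbol has corners on the unit circle?

Let $\D$ be the open unit disk and $\T$ its boundary. An analytic map $\varphi\colon\D\to\D$, or \emph{Schur function}, defines a bounded operator $C_\varphi f=f\circ\varphi$ on the Hardy space $H^2$. Its \emph{$n$-th approximation number} $a_n(C_\varphi)$ is its distance to the operators of rank $<n$. When $C_\varphi$ is compact, this is its $n$-th singular number.

For the lens maps $\varphi_\theta$, defined below, Lef\`evre, Li, Queff\'elec and Rodr\'{\i}guez-Piazza proved that
\begin{equation}\label{old}
a'\,\e^{-b'\sqrt n}\le a_n(C_{\varphi_\theta})\le a\,\e^{-b\sqrt n}
\end{equation}
for some positive constants (\cite{LLQR}, Theorem~2.1; the lower bound comes from \cite{LQR1}). The upper bound was extended in \cite{LQR2} to symbols with values in a polygon. The most precise estimates that we know of are due to Queff\'elec and Seip (\cite{QS}, Theorem~1.2). For the map $\varphi(z)=1/(1+(1-z)^\theta)$, which has one corner, they showed that
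\begin{equation}\label{QS}
\e^{-\pi(1-\theta)\sqrt{2n/\theta}}\lesssim a_n(C_\varphi)\lesssim \e^{-\pi(1-\theta)\sqrt{n/(2\theta)}},
\end{equation}
and they noted that their method also applies to lens maps. The two exponents differ by a factor $2$.

In Section~\ref{lens}, we replace \eqref{old} by an explicit formula whose relative error is exponentially small in $\sqrt n$. It gives in particular, for all $0<\theta<1$,
\[
a_n(C_{\varphi_\theta})\sim\frac1{\sqrt\theta}\,\exp\Big(-\frac{\pi(1-\theta)}{2\sqrt\theta}\,\sqrt n\Big).
\]
In Section~\ref{polygons}, we show by an independent method that $a_n(C_\varphi)\sim K\e^{-c\sqrt n}$ whenever $\varphi$ maps $\D$ conformally onto an inscribed curvilinear polygon. The constant $c$ depends only on the angles, and $K$ is given by potential theory. It follows that the upper bound in \eqref{QS} is the true order of magnitude, and we get the best exponent in the theorem of \cite{LQR2} on polygons.

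Here is the definition of our first family of symbols (see \cite{Shapiro}, page~27).

\begin{definition}[Lens maps]
For $0<\theta<1$, the \emph{lens map} $\varphi_\theta\colon\D\to\D$ is
\[
\varphi_\theta(z)=\frac{(1+z)^\theta-(1-z)^\theta}{(1+z)^\theta+(1-z)^\theta}\,\cdot
\]
\end{definition}

The map $w\mapsto\tanh(w/2)$ sends the strip $S=\{w=x+iy\,;\ |y|<\pi/2\}$ conformally onto $\D$, and turns $\varphi_\theta$ into a dilation:
\begin{equation}\label{dilation}
\varphi_\theta\big(\tanh(w/2)\big)=\tanh(\theta w/2).
\end{equation}

The letters $C$ and $\delta$ denote positive constants, which depend on the symbol and may change from line to line. We write $u\lesssim v$ for $u\le Cv$, $u\approx v$ for $u\lesssim v\lesssim u$, and $u\sim v$ when $u/v\to1$.

\section{Exact asymptotics for lens maps}\label{lens}

Our main result is the following.

\begin{theorem}\label{main}
For every $0<\theta<1$, there is $\delta>0$ such that, as $n\to\infty$,
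\begin{equation}\label{formula}
a_n(C_{\varphi_\theta})=\frac1{\sqrt\theta}\,\exp\bigg(-\frac{\pi(1-\theta)}{2\sqrt\theta}\sqrt{n-1-\frac{1+\theta^2}{12\,\theta}}\ \bigg)\,\Big(1+O(\e^{-\delta\sqrt n})\Big).
\end{equation}
\end{theorem}

This is a rule of Bohr--Sommerfeld type. Similar rules are used by physicists for operators whose symbol is exponential in both position and frequency \cite{MP}, and the leading Weyl term for some operators of that kind was established in \cite{LST}. We do not use these results. We first construct approximate singular vectors, which show that there is a singular number close to each predicted value. We then compute a trace, which shows that none has been missed and fixes the numbering. The same two-step scheme was used, for a different operator, in \cite{KKMS}.

We begin by moving the problem to the strip. Set
\[
t=\frac{\theta\pi}2,\qquad \beta=\frac\pi2-t,\qquad \alpha=\frac{1-\theta}\theta=\frac\beta t\,\cdot
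\]
For $f\in H^2$, let $F(w)=f(\tanh(w/2))/\cosh(w/2)$. These functions form the Hardy space $\mathcal H$ of $S$. By the Paley--Wiener theorem, they are the integrals $F(w)=\int_\R\hat F(\xi)\e^{i\xi w}d\xi$ with $\int_\R|\hat F(\xi)|^2\cosh(\pi\xi)\,d\xi<\infty$. From \eqref{dilation} and $2|\cosh(w/2)|^2=\cosh x+\cos y$, we get
\begin{align*}
4\pi\|f\|_{H^2}^2&=Q_1(F):=\sum_\pm\int_\R|F(x\pm i\pi/2)|^2\,dx,\\
4\pi\theta\,\|f\circ\varphi_\theta\|_{H^2}^2&=Q_2(F):=\sum_\pm\int_\R|F(x\pm it)|^2\,W(x)\,dx,
\end{align*}
where
\begin{equation}\label{W}
W(x)=\frac{\cosh x+\cos t}{\cosh(x/\theta)}=\e^{-\alpha|x|}\big(1+O(\e^{-|x|})\big).
\end{equation}
Since $C_{\varphi_\theta}$ is compact and injective, $\mathcal H$ has a basis $(F_n)_{n\ge1}$ which is orthonormal for $Q_1$ and orthogonal for $Q_2$, with
\begin{equation}\label{En}
Q_2(F_n)=\theta\,[a_n(C_{\varphi_\theta})]^2=:\e^{-E_n}.
\end{equation}

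Let $E$ be a large parameter, and $\ell=E/\alpha$. Let $\mu$ be the measure equal to $W(x)\,dx$ on the \emph{inner lines} $y=\pm t$ and to $\e^{-E}dx$ on the \emph{outer lines} $y=\pm\pi/2$. In this section, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\mu)$, and
\[
q(G,F)=\int_{\rm inner}G\overline F\,d\mu-\int_{\rm outer}G\overline F\,d\mu .
\]
On $(\mathcal H,\|\cdot\|)$, the form $q$ is diagonal in the basis $(F_n)$, with eigenvalues $\tanh\frac{E-E_n}2$. Our test functions form the class $\mathcal G$ of entire functions which decrease faster than any exponential on each horizontal strip. This class is invariant under the Fourier transform, and dense in $\mathcal H$.

The local solutions of the eigenvalue equation will come from the next lemma.

\begin{lemma}\label{dirichlet}
Let $d>0$. Let $u_0,u_1$ be even functions, real on $\R$ and holomorphic in a strip around $\R$, where they satisfy $u_j(z)=s_jz+O(\e^{-\delta\Re z})$ for $\Re z\ge0$. Then, with a smaller $\delta$, there is a function $L$, holomorphic for $-d-\delta<\Im z<\delta$, such that $L(-\bar z)=\overline{L(z)}$,
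\[
\Re L(x)=u_0(x),\qquad \Re L(x-id)=u_1(x)\qquad(x\in\R),
\]
and, for $\Re z\ge0$,
\[
L(z)=s_0z+i\,\frac{s_1-s_0}{2d}\,z^2+i\gamma+O(\e^{-\delta\Re z}),
\]
where
\begin{equation}\label{gamma}
\gamma=\frac1d\int_0^\infty\big[u_1(x)-u_0(x)-(s_1-s_0)x\big]\,dx+\frac{(2s_0+s_1)\,d}6\,\cdot
\end{equation}
\end{lemma}

\noindent{\bf Proof.} The Poisson integral of the data in $-d<\Im z<0$ is even in $x$. It is therefore the real part of a holomorphic function $L$ which is real on the imaginary axis. The polynomial $p(z)=s_0z+i(s_1-s_0)z^2/2d$ has real part $s_0x$ and $s_1x$ on the two boundary lines. Since the Poisson kernel of a strip decreases exponentially, $\Re(L-p)=O(\e^{-\delta x})$ for $x\ge0$. Schwarz reflection of $L(z)-u_0(z)$ and of $L(z)-u_1(z+id)$ extends $L$, and this estimate, to a wider strip. Hence $(L-p)'=O(\e^{-\delta x})$ and $L-p=i\gamma+O(\e^{-\delta x})$ for some real $\gamma$.

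By the Cauchy--Riemann equations,
\[
\frac1d\int_{-d}^0\Im L(X+iy)\,dy=\frac1d\int_0^X(u_1-u_0)\,dx .
\]
As $X\to\infty$, the left side is $-\frac{s_0d}2+\frac{s_1-s_0}{2d}\big(X^2-\frac{d^2}3\big)+\gamma+o(1)$. This gives \eqref{gamma}. \qed
\medskip

We use this lemma twice. We keep the names $L$ and $\gamma$ for the data
\[
d=\beta,\qquad u_0=0,\qquad u_1=-\tfrac12\log W,
\]
and we call $M$ and $\gamma'$ the function and the constant given by
\[
d=\alpha/2,\qquad u_0(\xi)=-\tfrac12\log(2\cosh\pi\xi),\qquad u_1(\xi)=-\tfrac12\log(2\cosh2t\xi).
\]
Thus, for $\Re z\ge0$ and $\Re\xi\ge0$,
\begin{equation}\label{LM}
L(z)=\frac{iz^2}{4t}+i\gamma+O(\e^{-\delta\Re z}),\qquad
M(\xi)=-\frac\pi2\xi+it\xi^2+i\gamma'+O(\e^{-\delta\Re\xi}).
\end{equation}
Since $\int_0^\infty\log|1+\e^{-x+is}|\,dx=\pi^2/12-s^2/4$ for $|s|\le\pi$, formula \eqref{gamma} gives
\[
\gamma=-\frac{\pi(3\theta+4)}{24}+\frac{\alpha\beta}{12},\qquad
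\gamma'=-\frac\pi{24}-\frac{(\pi+t)\alpha}{12}\,\cdot
\]
The function which counts the numbers $E_n$ will be
\begin{equation}\label{N}
\mathcal N(E)=\frac{E^2}{2\pi\alpha\beta}-\frac2\pi(\gamma+\gamma')
=\frac{\theta E^2}{\pi^2(1-\theta)^2}+\frac12+\frac{1+\theta^2}{12\,\theta}\,\cdot
\end{equation}

Fix $\eta>0$, small compared with $t$, $\beta$ and the number $\delta$ of \eqref{LM}. Our first local solution is
\begin{equation}\label{Phi}
\Phi(w)=\exp\Big(\frac E2-\frac{i\ell z}{2t}+L(z)\Big),\qquad z=w-\frac{i\pi}2\,\cdot
\end{equation}
It satisfies $\Phi(-\bar w)=\overline{\Phi(w)}$, as well as
\begin{gather}
|\Phi|^2\,d\mu=dx\quad\text{on the lines } y=t \text{ and } y=\pi/2,\label{Phi1}\\
|\Phi(w)|^2\,W(x)\approx\e^{(E-\alpha|x|)(y-t)/\beta}\quad\text{for } t-\eta\le y\le\pi/2.\label{Phi2}
\end{gather}
The second one will be used around the points $x=\pm\ell$, where the inner and outer weights become comparable. It does not depend on $E$:
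\[
\psi(w)=\int_{\Im\xi=\eta}\e^{M(\xi)+i\xi w}\,d\xi .
\]

\begin{lemma}\label{tip}
1) $\psi$ is holomorphic near $\overline S$ and real on $\R$, and $|\psi(w)|\lesssim\e^{-\eta x}$ on $\overline S$.

2) For $t\le y\le\pi/2$ and $z=w-i\pi/2$, one has
\[
\psi(w)=\sqrt{\pi/t}\;\exp\Big(\frac{iz^2}{4t}-i\gamma'-\frac{i\pi}4\Big)\,\big(1+O(\e^{\eta x})\big).
\]

3) For every $G\in\mathcal G$,
\[
\sum_\pm\int_\R(G\overline\psi)(x\pm it)\,\e^{-\alpha x}\,dx=\sum_\pm\int_\R(G\overline\psi)(x\pm i\pi/2)\,dx .
\]
\end{lemma}

\noindent{\bf Proof.} 1) follows from $M(-\bar\xi)=\overline{M(\xi)}$ and from
\begin{equation}\label{sizeM}
|\e^{M(\xi)}|\approx\exp\big(-(\pi/2+2t\,\Im\xi)\,|\Re\xi|\big).
\end{equation}

2) Let $\tilde M(\xi)=\frac\pi2\xi-it\xi^2-i\gamma'$, so that $M-\tilde M=O(\e^{\delta\Re\xi})$ for $\Re\xi\le0$. With $h=(\pi/2-y)/2t\in[0,\alpha/2]$, we have
\[
|\e^{\tilde M(\xi)+i\xi w}|=\exp\big(2t(\Im\xi+h)\Re\xi-x\,\Im\xi\big).
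\]
Take a path from $-\infty+i\eta$ to $+\infty-i(h+\eta)$. By \eqref{sizeM}, the integral of $\e^{M+i\xi w}$ along it is $\psi(w)$. That of $\e^{\tilde M+i\xi w}$ is a Gaussian integral, equal to the announced main term, whose modulus is $\sqrt{\pi/t}\,\e^{hx}$. In the integral of the difference, the path can be lowered to the line $\Im\xi=-h-\eta$, because $2t\eta<\delta$. The difference is therefore $O(\e^{(h+\eta)x})$.

3) Let $(b,c)$ be $(t,\alpha)$ or $(\pi/2,0)$. Since $\overline{\psi(w)}=\psi(\bar w)$, Fubini's theorem gives
\[
\sum_\pm\int_\R(G\overline\psi)(x\pm ib)\,\e^{-cx}dx
=2\pi\int_{\Im\xi=\eta}\e^{M(\xi)}\,2\cosh\big(b(2\xi+ic)\big)\,\hat G(-\xi-ic)\,d\xi .
\]
Move the line to $\Im\xi=-c/2$. There, $2\cosh(b(2\xi+ic))=|\e^{M(\xi)}|^{-2}$ and $-\xi-ic=-\bar\xi$. So the right side is $2\pi\int_{\Im\xi=-c/2}\e^{-M}\hat G\,d\xi$, which does not depend on $c$, by Cauchy's theorem. \qed
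\medskip

To glue local solutions, we use the entire cut-off functions
\[
\chi_I(w)=\frac1{\sqrt\pi}\int_I\e^{-(w-s)^2}ds,\qquad I\subseteq\R .
\]
One has $\chi_\R=1$, and $|\chi_I(w)|\lesssim\e^{-{\rm dist}(x,I)^2}$ for $|y|\le\pi$. We call a function \emph{moderate} if it is $O(\e^{C(E+|x|)})$, and \emph{negligible} if it is $O(\e^{-N(E+|x|)})$ for every $N$. If $I$ is an interval whose finite ends are in $[-\ell,\ell]$, the product of $\chi_I$ and a moderate function is negligible on the set where ${\rm dist}(x,I)\ge\ell/8$. The next lemma removes jumps along horizontal lines.

\begin{lemma}\label{jump}
Let $I\subseteq[-5\ell/8,5\ell/8]$ be an interval and $|y_0|=t\pm\eta$. Let $u$ be holomorphic and moderate in a strip around the line $y=y_0$. Assume that, for $|x|\le3\ell/4$,
\[
|u(x+iy_0)|^2\,W(x)\lesssim
\begin{cases}\e^{-\delta E}&\text{if } |y_0|=t-\eta,\\ 1&\text{if } |y_0|=t+\eta.\end{cases}
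\]
Then there is a function $v$, holomorphic on each side of this line and rapidly decreasing on $\overline S$, whose jump across the line is $\chi_Iu$, and such that
\[
\|v\|+\sup_x|v(x+it)|\sqrt{W(x)}\lesssim\e^{-\delta E}.
\]
\end{lemma}

\noindent{\bf Proof.} Let $\tau=0$ if $|y_0|=t-\eta$, and $\tau=\pm E/(32\beta)$ if $y_0=\pm(t+\eta)$. The function
\[
v(w)=\frac1{2\pi i}\int_{\Im s=y_0}\chi_I(s)\,u(s)\,\frac{\e^{i\tau(s-w)-(s-w)^2}}{s-w}\,ds
\]
has the right jump. It decreases rapidly; near the line, this is seen by shifting the path. On the inner and outer lines, the part $|\Re s|\ge3\ell/4$ of the integral is negligible, and so is the whole integral if $|x|\ge7\ell/8$.

Let $|x|\le7\ell/8$. Since $W(x)\lesssim\e^{\alpha|x-x'|}W(x')$, we have on these four lines, up to a negligible term,
\[
|v(w)|^2\,W(x)\lesssim\e^{2\tau(y-y_0)}\sup_{|x'|\le3\ell/4}|u(x'+iy_0)|^2\,W(x').
\]
Moreover, the outer weight satisfies $\e^{-E}\lesssim\e^{-E/8}W(x)$. This settles the case $\tau=0$. In the other case, $\e^{2\tau(y-y_0)}$ is at most $\e^{-2|\tau|\eta}$ on the inner lines and $\e^{E/16}$ on the outer ones, which is enough. \qed
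\medskip

We can now locate a sequence of singular numbers.

\begin{lemma}\label{quasi}
If $E$ is large and $\mathcal N(E)=n-1/2$ for an integer $n$, then $|E_j-E|\lesssim\e^{-\delta E}$ for some $j$.
\end{lemma}

\noindent{\bf Proof.} Define $\Psi_0(w)=i^{n-1}\Phi(w)$ for $y>t-\eta$, $\Psi_0(w)=\overline{\Psi_0(\bar w)}$ for $y<-t+\eta$, and $\Psi_0=0$ in between. Then $\Psi_0(-w)=(-1)^{n-1}\Psi_0(w)$. Set also
\[
\Psi_1(w)=\sqrt{t/\pi}\;\e^{E/2}\,\psi(w-\ell),\qquad \Psi_{-1}(w)=(-1)^{n-1}\Psi_1(-w).
\]
The hypothesis says that $\frac{\ell^2}{4t}-\gamma-\gamma'-\frac\pi4=(n-1)\frac\pi2$. Comparing \eqref{LM} and \eqref{Phi} with Lemma~\ref{tip}, we get, on the inner and outer lines,
\begin{equation}\label{match}
\Psi_{\pm1}=\Psi_0\,\big(1+O(\e^{-\delta E})\big)\qquad\text{for } \ell/4\le\pm x\le3\ell/4 .
\end{equation}

Let $\chi_{-1},\chi_0,\chi_1$ be the cut-off functions of the three intervals determined by $\pm\ell/2$, from left to right, and let $F^*=\sum_j\chi_j\Psi_j$. By \eqref{Phi1}, $\|F^*\|^2\gtrsim\ell$. The function $F^*$ decreases exponentially, and is holomorphic except for jumps on the lines $y=\pm(t-\eta)$. By \eqref{Phi2} and Lemma~\ref{jump}, there is $F\in\mathcal H$ with $\|F-F^*\|\lesssim\e^{-\delta E}$.

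For $G\in\mathcal G$, we write
\[
q(G,F^*)=\sum_jq(\chi_jG,\Psi_j)+\sum_{j\ne k}q\big(\chi_jG,\chi_k(\Psi_k-\Psi_j)\big).
\]
A term of the second sum is at most $\|G\|\,\|\chi_j\chi_k(\Psi_k-\Psi_j)\|\lesssim\e^{-\delta E}\|G\|$. Indeed, we use \eqref{match} and \eqref{Phi1} where $\chi_j\chi_k$ is not negligible.

In the first sum, $q(\chi_0G,\Psi_0)=0$: since $\overline{\Psi_0}\,d\mu=dx/\Psi_0$, this is Cauchy's theorem in the two strips $t<|y|<\pi/2$. By part 3) of Lemma~\ref{tip}, translated by $\ell$,
\[
q(\chi_1G,\Psi_1)=\int_{\rm inner}\chi_1G\,\overline{\Psi_1}\,\Big(1-\frac{\e^{-\alpha x}}{W(x)}\Big)\,d\mu .
\]
For $x\ge\ell/4$, we have $|\Psi_1|^2W\lesssim1$ on the inner lines, and the last factor is $O(\e^{-x})$. For $x\le\ell/4$, $\chi_1$ is negligible. So this term is $O(\e^{-\delta E})\|G\|$, and the same holds for $j=-1$, by symmetry.

We have shown that $|q(G,F)|\lesssim\e^{-\delta E}\|G\|\,\|F\|$ for all $G\in\mathcal G$, hence for all $G\in\mathcal H$. One of the eigenvalues $\tanh\frac{E-E_j}2$ of $q$ is therefore $O(\e^{-\delta E})$. \qed
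\medskip

It remains to see that $j=n$. From now on, $E$ is any large number. We consider the diagonal of the reproducing kernel of $(\mathcal H,\|\cdot\|)$:
\begin{equation}\label{kernel}
\mathcal K(\zeta)=\sup_{F\in\mathcal H}\frac{|F(\zeta)|^2}{\|F\|^2}=\sum_{j\ge1}\frac{|F_j(\zeta)|^2}{\e^{-E_j}+\e^{-E}}\,\cdot
\end{equation}
The function $U(w)=\cosh(w/2)/\cosh(w/2\theta)$ satisfies $|U(x\pm it)|^2=W(x)$. We also set
\[
\sigma(x)=\e^{-\alpha x}|\psi(x+it)|^2,\qquad \kappa(x)=\frac1{4\pi^2}\int_\R\frac{\sigma(x-s)}{1+\e^{\alpha s}}\,ds .
\]

\begin{lemma}\label{diagonal}
One has, uniformly in $x$,
\[
W(x)\,\mathcal K(x+it)=
\begin{cases}
-\dfrac1{2\pi}\dfrac d{dx}\arg(\Phi U)(x+it)+O(\e^{-\delta E})&\text{if } 0\le x\le\ell/2,\\[8pt]
\kappa(x-\ell)\,\big(1+O(\e^{-\delta E})\big)&\text{if } x\ge\ell/2 .
\end{cases}
\]
\end{lemma}

\noindent{\bf Proof.} Let $\zeta=x_0+it$ and $W_0=W(x_0)$.

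1) Assume that $0\le x_0\le\ell/2$. The functions
\[
A(w)=\frac{U(\zeta)}{U(w)}\,\frac{1/2\theta}{\sinh\frac{w-\zeta}{2\theta}},\qquad
B(w)=\frac{\Phi(w)}{\Phi(\zeta)}\,\frac{\pi/2\beta}{\sinh\frac{\pi(w-\zeta)}{2\beta}}
\]
have a simple pole at $\zeta$, with residue $1$. So
\[
k^*=B\,\mathbf 1_{\{y>t-\eta\}}-A\,\mathbf 1_{\{|y|<t+\eta\}}
\]
is holomorphic in $S$, except for jumps on three lines. Since $|\Phi U|=1$ on the line $y=t$,
\begin{equation}\label{value}
k^*(\zeta)=\frac{(\Phi U)'}{\Phi U}(\zeta)=i\,\frac d{dx}\arg(\Phi U)(\zeta)=O(E).
\end{equation}

Let $\tilde A$ and $\tilde B$ be obtained from $A$ and $B$ by inverting the quotients $U(\zeta)/U(w)$ and $\Phi(w)/\Phi(\zeta)$. By \eqref{Phi1}, $\overline B\,d\mu$ equals $W_0\tilde B\,dx$ on $y=t$ and $-W_0\tilde B\,dx$ on $y=\pi/2$. In the same way, $\overline A\,d\mu=\pm W_0\tilde A\,dx$ on $y=\pm t$. For $G\in\mathcal G$, we apply the residue theorem, with principal values, to $G\tilde B$ in $t<y<\pi/2$ and to $G\tilde A$ in $|y|<t$. Each strip gives half a residue, and
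\begin{equation}\label{repro}
\langle G,k^*\rangle=2\pi i\,W_0\,G(\zeta).
\end{equation}

Let $I=[x_0-\ell/8,x_0+\ell/8]$. For $|x-x_0|\ge1$, we have $|k^*|^2d\mu\lesssim W_0\,\e^{-\delta|x-x_0|}dx$. For $|x-x_0|\le\ell/16$, $k^*$ is moderate and $1-\chi_I$ is negligible. Hence $\|(1-\chi_I)k^*\|\lesssim\e^{-\delta E}\sqrt{W_0}$. Lemma~\ref{jump} applies to $A/\sqrt{W_0}$ on the lines $y=\pm(t+\eta)$ and, by \eqref{Phi2}, to $B/\sqrt{W_0}$ on $y=t-\eta$. Removing the three jumps of $\chi_Ik^*$, we get $k\in\mathcal H$ with
\[
\|k-k^*\|\lesssim\e^{-\delta E}\sqrt{W_0},\qquad |k(\zeta)-k^*(\zeta)|\lesssim\e^{-\delta E}.
\]
If $k_\zeta$ is the reproducing kernel at $\zeta$, \eqref{repro} gives $\|k+2\pi iW_0k_\zeta\|\lesssim\e^{-\delta E}\sqrt{W_0}$. Evaluating at $\zeta$,
\[
|k(\zeta)+2\pi i\,W_0\mathcal K(\zeta)|\lesssim\e^{-\delta E}\sqrt{W_0\mathcal K(\zeta)} .
\]
With \eqref{value}, this gives first $W_0\mathcal K(\zeta)=O(E)$, and then the first formula.
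\smallskip

2) Assume that $x_0\ge\ell/2$. Let $\|\cdot\|_0$ be the norm obtained from $\|\cdot\|$ on replacing $W(x)$ by $\e^{-\alpha x}$. Let $\mathcal D\subseteq\mathcal H$ be the space of the functions $F$ such that $\hat F$ is holomorphic and $O(\e^{-2|\xi|})$ on the closed strip $-\alpha/2\le\Im\xi\le0$. For $F\in\mathcal D$, define $g$ by $\hat F=\e^M\hat g$. By Plancherel's formula and the definition of $M$,
\begin{align*}
\|F\|_0^2&=2\pi\int_\R\big[\e^{-E}\,2\cosh(\pi\xi)|\hat F(\xi)|^2+2\cosh(2t\xi)|\hat F(\xi-i\alpha/2)|^2\big]d\xi\\
&=\int_\R|g(s)|^2(\e^{-E}+\e^{-\alpha s})\,ds ,
\end{align*}
and $F(\zeta)=\frac1{2\pi}\int_\R\psi(\zeta-s)g(s)\,ds$. Every $g\in\mathcal G$ is obtained in this way. Therefore
\begin{equation}\label{model}
\sup_{F\in\mathcal D}\frac{|F(\zeta)|^2}{\|F\|_0^2}=\frac1{4\pi^2}\int_\R\frac{|\psi(\zeta-s)|^2}{\e^{-E}+\e^{-\alpha s}}\,ds=\e^{\alpha x_0}\kappa(x_0-\ell).
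\end{equation}

Now let $p(w)=\exp(-\e^{-(w-\ell/4)/2})$. We have $|p|\le1$ for $|y|\le\pi$, so $p\,\mathcal G\subseteq\mathcal D$ and $p\,\mathcal D\subseteq\mathcal H$. We also have $|p(\zeta)|=1-O(\e^{-\delta E})$. On the inner lines,
\[
|p|^2\,\big(\e^{\alpha x}W(x)\big)^{\pm1}\le1+O(\e^{-\delta E}).
\]
This comes from \eqref{W} if $x\ge\ell/8$, and from the doubly exponential decay of $p$ if $x\le\ell/8$. So multiplication by $p$ has norm at most $1+O(\e^{-\delta E})$ from $\|\cdot\|$ to $\|\cdot\|_0$, and from $\|\cdot\|_0$ to $\|\cdot\|$. The quotient of \eqref{kernel} by \eqref{model} is thus $1+O(\e^{-\delta E})$, which gives the second formula. \qed
\medskip

We now integrate. Let $\Lambda(s)=1/(1+\e^{-s})$.

\begin{lemma}\label{trace}
As $E\to\infty$,
\[
\sum_{j\ge1}\Lambda(E-E_j)=\mathcal N(E)+\frac\pi{6\alpha\beta}+o(1).
\]
\end{lemma}

\noindent{\bf Proof.} By \eqref{En}, \eqref{kernel} and symmetry, the sum is $4\int_0^\infty W(x)\mathcal K(x+it)\,dx$. The arguments of $\Phi(x+it)$ and $U(x+it)$ vanish at $x=0$, and the second one tends to $t/2-\pi/4=-\beta/2$ as $x\to\infty$. So Lemma~\ref{diagonal}, \eqref{LM} and \eqref{Phi} give
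\begin{equation}\label{bulk}
\int_0^{\ell/2}W(x)\,\mathcal K(x+it)\,dx=\frac{3\ell^2}{32\pi t}+\frac1{2\pi}\Big(\frac\beta2+\frac{\alpha\beta}4-\gamma\Big)+o(1).
\end{equation}

For the other part, we use the Laplace transform. Let $0<\eps<\alpha$. In the definition of $\psi(x+it)$, we move the path to $\Im\xi=-(\alpha-\eps)/2$. Plancherel's formula and the symmetry of $M$ give
\begin{align*}
\int_\R\sigma(x)\e^{\eps x}dx&=2\pi\int_0^\infty\e^{2\Re M(\xi-i\alpha/2+i\eps/2)}\,2\cosh(2t\xi)\,d\xi\\
&=2\pi\int_0^\infty\e^{2\Re[M(\xi-i\alpha/2+i\eps/2)-M(\xi-i\alpha/2)]}\,d\xi .
\end{align*}
Write $M=P+R$, where $P$ is the polynomial in \eqref{LM}. The last exponent is
\[
-2t\eps\xi-\eps\,\Im R'(\xi-i\alpha/2)+O(\eps^2\e^{-\delta\xi}).
\]
Since $M(-i\alpha/2)$ is real,
\[
D:=\int_0^\infty\Im R'(\xi-i\alpha/2)\,d\xi=\Im P(-i\alpha/2)=\frac\beta2+\frac{\alpha\beta}4+\gamma' .
\]
Hence $\int_\R\sigma(x)\e^{\eps x}dx=2\pi\big[\frac1{2t\eps}-D\eps+O(\eps^2)\big]$. As $\int_\R\frac{\e^{\eps s}\,ds}{1+\e^{\alpha s}}=\frac{\pi/\alpha}{\sin(\pi\eps/\alpha)}$, we obtain
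\begin{equation}\label{laplace}
\int_\R\kappa(x)\e^{\eps x}dx=\frac1{4\pi t\eps^2}+\frac\pi{24\alpha\beta}-\frac D{2\pi}+O(\eps).
\end{equation}

By Lemma~\ref{tip}, $\sigma-\frac\pi t\mathbf 1_{\{x<0\}}=O(\e^{-\delta|x|})$. So $\kappa(x)=(c_1|x|+c_0)\mathbf 1_{\{x<0\}}+r(x)$, with $r(x)=O(\e^{-\delta|x|})$. By \eqref{laplace}, $c_1=1/4\pi t$, $c_0=0$ and $\int r=\frac\pi{24\alpha\beta}-\frac D{2\pi}$. Lemma~\ref{diagonal} now gives
\[
\int_{\ell/2}^\infty W(x)\,\mathcal K(x+it)\,dx=\frac{\ell^2}{32\pi t}+\frac\pi{24\alpha\beta}-\frac D{2\pi}+o(1).
\]
We add \eqref{bulk}, multiply by $4$, and use $\ell^2/t=E^2/\alpha\beta$. \qed
\medskip

\noindent{\bf Proof of Theorem~\ref{main}.} For large $n$, let $e_n>0$ be the solution of $\mathcal N(e_n)=n-1/2$. We have $e_n\approx\sqrt n$ and $e_{n+1}-e_n\approx1/\sqrt n$. By Lemma~\ref{quasi}, there are an integer $n_1$ and a strictly increasing sequence $(j(n))_{n\ge n_1}$ such that
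\[
E_{j(n)}=e_n+O(\e^{-\delta\sqrt n}).
\]
These errors are summable. By dominated convergence, as $E\to\infty$,
\[
\sum_{n\ge n_1}\Lambda(E-E_{j(n)})=\int_\R\Lambda'(E-s)\,\#\{n\ge n_1\,;\ e_n\le s\}\,ds+o(1).
\]
For $s\ge e_{n_1}$, the counting function is $\mathcal N(s)-(n_1-1)+b(\mathcal N(s))$, where $b(u)=\lfloor u+1/2\rfloor-u$ is periodic with mean zero. Since $\mathcal N'(s)\to\infty$, an integration by parts shows that $b$ contributes $o(1)$. The probability density $\Lambda'$ is even, with variance $\pi^2/3$. Hence
\[
\sum_{n\ge n_1}\Lambda(E-E_{j(n)})=\mathcal N(E)+\frac\pi{6\alpha\beta}-(n_1-1)+o(1).
\]
By Lemma~\ref{trace}, the sum of $\Lambda(E-E_j)$ over the indices $j$ which are not of the form $j(n)$ tends to $n_1-1$. Each of its terms increases to $1$, so there are exactly $n_1-1$ such indices. Therefore $j(n)=n$ for large $n$. In view of \eqref{En} and \eqref{N}, this is \eqref{formula}. \qed

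\section{From lenses to polygons}\label{polygons}

For other symbols with corners, there is no identity like \eqref{dilation}. We shall see that an equivalent of the same form still holds. The notation of this section is independent of that of the previous one.

\begin{definition}
An \emph{inscribed curvilinear polygon} is a Jordan domain $\Omega\subseteq\D$ whose boundary $\Gamma$ has the following properties.

1) $\Gamma$ meets $\T$ at $k\ge1$ points $\xi_1,\dots,\xi_k$, the \emph{vertices}. They cut $\Gamma$ into arcs whose unit tangent is H\"older continuous up to the endpoints.

2) At $\xi_j$, the two sides make angles $\beta_j^+,\beta_j^->0$ with the adjacent arcs of $\T$, and an angle $\theta_j\pi=\pi-\beta_j^+-\beta_j^->0$ with each other.
\end{definition}

Let $\omega$ be the bounded harmonic function on $\D\setminus\overline\Omega$ with boundary values $1$ on $\Gamma$ and $0$ on $\T$, away from the vertices. We extend it by $1$ on $\Omega$ and by $0$ outside $\D$. Let $\nu$ be the infinite measure $|\nabla\omega|\,ds$ on $\Gamma\cup\T$, where the gradient is taken from $\D\setminus\overline\Omega$.

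\begin{theorem}\label{poly}
Let $\varphi$ be a conformal map from $\D$ onto an inscribed curvilinear polygon. Then
\begin{equation}\label{c}
a_n(C_\varphi)\sim K\,\e^{-c\sqrt n},\qquad\text{with}\quad c=\sqrt2\,\bigg(\sum_{j=1}^k\frac{\theta_j}{\beta_j^+\beta_j^-}\bigg)^{-1/2}.
\end{equation}
If $J=|\varphi'\circ\varphi^{-1}|$, the constant $K>0$ is determined by
\begin{equation}\label{K}
\nu(\{z\in\Gamma\,;\ J(z)\le R\})=\frac{2\pi}{c^2}\,\log(K^2R)+o(1),\qquad R\to\infty .
\end{equation}
\end{theorem}

When $\|\varphi\|_\infty<1$, the decay is geometric, and its rate is given by the Green capacity of $\varphi(\D)$ \cite{LQR3}. Strong asymptotics for the restriction of analytic functions to interior subdomains go back to Parfenov \cite{Parfenov}. Here the capacity is infinite, and \eqref{K} is a renormalization of it. The link between widths and Blaschke products is due to Fisher and Micchelli \cite{FM}. As in \cite{LLQR}, \cite{LQR2} and \cite{QS}, we get the upper bound from a subspace $BH^2$ and the lower bound from a space of rational functions. The new point is that both bounds can be made to lose only a factor $1+o(1)$, by using the measure $\nu$ in place of Carleson's theorems.

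We first describe the corners. By the Kellogg--Warschawski theorem (\cite{Pommerenke}, Theorems~3.5 and~3.6), the derivative of a conformal map between domains bounded by arcs with H\"older continuous tangent extends to these arcs as a H\"older continuous function without zeros. We apply it to $\Omega$ and to the components of $\D\setminus\overline\Omega$, after opening each corner by a power map. It shows that $J$ and $|\nabla\omega|$ are positive and continuous away from the vertices, and that near $\xi_j$
\begin{equation}\label{corner}
J(z)\sim C_j\,|z-\xi_j|^{-\alpha_j},\qquad |\nabla\omega(z)|=\frac{1+O(|z-\xi_j|^\delta)}{\beta_j^\pm\,|z-\xi_j|},\qquad \alpha_j=\frac{1-\theta_j}{\theta_j}\,\cdot
\end{equation}
The sign depends on the side. Since $\sum_{j,\pm}1/(\alpha_j\beta_j^\pm)=2\pi/c^2$, it follows that \eqref{K} holds for a unique $K>0$.

Near $\xi_j$, we use the coordinate $w=x+iy\in S$ given by $z=\xi_j\tanh(w/2)$, and we often drop the index $j$. We have $|z-\xi_j|\sim2\e^{-x}$. The two sides are graphs, on which
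\begin{equation}\label{sides}
y=y^\pm+O(\e^{-\delta x}),\qquad d\nu=\big(1/\beta^\pm+O(\e^{-\delta x})\big)\,dx,\qquad y^\pm=\pm(\pi/2-\beta^\pm).
\end{equation}

The next lemma explains the role of $\nu$.

\begin{lemma}\label{green}
Let $r$ be a rational function which vanishes at the vertices.

1) If $r$ has no pole in $\overline\D$, then $\int_\Gamma|r|^2d\nu\le\int_\T|r|^2d\nu$.

2) If all the poles of $r$ on the Riemann sphere are in $\Omega$, then $\int_\T|r|^2d\nu\le\int_\Gamma|r|^2d\nu$.
\end{lemma}

\noindent{\bf Proof.} Away from the vertices, $\Delta\omega=\nu_{|\T}-\nu_{|\Gamma}$. By Green's formula, $\int_\T|r|^2d\nu-\int_\Gamma|r|^2d\nu$ is equal to $\iint\omega\,\Delta|r|^2\ge0$ in the first case, and to $-\iint(1-\omega)\,\Delta|r|^2\le0$ in the second. Small circles around the vertices contribute nothing in the limit, by \eqref{corner} and because $r(\xi_j)=0$. \qed
\medskip

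Let $F$ be an outer function with $|F|^2=|\nabla\omega|$ on $\T$, and define $V$ on $\Gamma$ by $\e^V=|F|^2/(J\,|\nabla\omega|)$. For $f\in H^2$,
\begin{equation}\label{norms}
2\pi\|f\|_{H^2}^2=\int_\T|f/F|^2\,d\nu,\qquad 2\pi\|C_\varphi f\|_{H^2}^2=\int_\Gamma|f/F|^2\,\e^V d\nu .
\end{equation}
The function $F\prod_j(z-\xi_j)$ is outer and in $H^2$, so its polynomial multiples are dense in $H^2$. Lemma~\ref{green} and Fatou's lemma then give
\begin{equation}\label{embedding}
\int_\Gamma|f/F|^2\,d\nu\le2\pi\|f\|_{H^2}^2,\qquad f\in H^2 .
\end{equation}

By \eqref{corner}, $\log(|F|^2|z-\xi_j|)$ is the Poisson integral of a function with one-sided limits $-\log\beta^\pm$ at $\xi_j$. Along the side $\pm$ of $\Gamma$, it tends to the mean of these limits with weights $1-\beta^\pm/\pi$ for the near one and $\beta^\pm/\pi$ for the far one. Hence
\begin{equation}\label{V}
V=-\log J+\frac{\beta^\pm}\pi\log\frac{\beta^\pm}{\beta^\mp}+o(1)=-\alpha x+v^\pm+o(1),
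\end{equation}
for some constants $v^\pm$. Set
\[
\mathcal M(E)=\frac1{4\pi}\int_\Gamma(E+V)^+\,d\nu ,
\]
so that $4\pi\mathcal M'(E)=\nu(\{V>-E\})$ almost everywhere. By \eqref{sides} and \eqref{V}, the measures of $\{V>-E\}$ and $\{J\le\e^E\}$ differ by $\frac1{\pi\alpha}\log(\beta^\pm/\beta^\mp)+o(1)$ on the side $\pm$. These two terms cancel, and \eqref{K} gives
\begin{equation}\label{M}
\mathcal M(E)=\frac{(E+2\log K)^2}{4c^2}+o(E).
\end{equation}

We now look for a Blaschke product $B$ with $|B|^2$ close to $\e^{-(E+V)^+}$ on $\Gamma$. We cut $\Gamma\cap\D$ into \emph{pieces}: the sets $\{m\le x<m+1\}$ near each vertex, for all large integers $m$, and one remaining piece, relatively compact in $\D$. For a function $u$ on $\Gamma$, let $\|u\|_*$ be the sum of the suprema of $|u|$ on the pieces. By \eqref{sides}, $\int_\Gamma|u|\,d\nu\lesssim\|u\|_*$. We put $\ell_j=E/\alpha_j$.

\begin{lemma}\label{blaschke}
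Let $\eps>0$. For $E$ large enough, there is a finite Blaschke product $B$, with all its zeros in $\Omega$ and none in the regions $x>\ell_j-E^{1/4}$, such that
\[
\big\|\,2\log|B|+(E+V)^+\big\|_*\le\eps E .
\]
Moreover $|\deg B-\mathcal M(E)|\le C\eps E$, where $C$ does not depend on $\eps$.
\end{lemma}

\noindent{\bf Proof.} Let $g$ be the Green function of $\D$, and $G_\sigma=\int g(\cdot,\zeta)\,d\sigma(\zeta)$ the potential of a measure $\sigma$. The function $\omega$ is bounded and superharmonic in $\D$, and vanishes on $\T$ away from the vertices. So $\omega=G_{\sigma_0}$, with $\sigma_0=\nu_{|\Gamma}/2\pi$. If the zeros of $B$ are in $\Omega$, it follows that $\int_\Gamma\log(1/|B|)\,d\nu=2\pi\deg B$. The second assertion is thus a consequence of the first.

In the coordinate attached to a vertex,
\[
g(w,w')=\log\bigg|\frac{\cosh\frac{w-\bar w'}2}{\sinh\frac{w-w'}2}\bigg|,\qquad
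\int_\R g(w,w')\,dx'=2\Big(\frac\pi2-y\Big)\Big(\frac\pi2+y'\Big)\quad\text{if } y'\le y .
\]
The function $g$ is even in $x-x'$. Away from the diagonal, it is $O(\e^{-|x-x'|})$, as are its derivatives. Between points near two different vertices, the corresponding bound is $O(\e^{-x-x'})$. We shall use the following consequence.
\smallskip

$(*)$ \emph{Take a measure with bounded density in $x$, on a graph over an interval of length $1$, near a side. If its points are moved vertically by at most $h$, and its density is changed by at most $h$, its potential changes by $O(\sqrt h)$ times the above exponential factors.}
\smallskip

Indeed, the points with $|x-x'|\le h$ contribute $O(h\log(1/h))$, and $|\nabla g|\lesssim1/|x-x'|$ for $h\le|x-x'|\le1$.
\smallskip

1) \emph{We move $\sigma_0$ inside $\Omega$.} Let $\eta>0$ be small, and $y_\eta^\pm=y^\pm\mp\eta\beta^\pm$. Put constant densities on the two full lines $y=y_\eta^\pm$. Their potential is a Lipschitz function of $y$, whose values at $y^+$ and $y^-$ are obtained from the two densities by the matrix
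\begin{equation}\label{matrix}
2\begin{pmatrix}\beta^+(\pi/2+y_\eta^+)&\beta^+(\pi/2+y_\eta^-)\\ \beta^-(\pi/2-y_\eta^+)&\beta^-(\pi/2-y_\eta^-)\end{pmatrix}.
\end{equation}
This matrix is invertible, since $y_\eta^+\ne y_\eta^-$. It sends $\big(\frac1{2\pi\beta^+},\frac1{2\pi\beta^-}\big)$ to $(1,1)$, whatever $\eta\ge0$ is.

Take $X$ so large that the half-lines $\{x>X,\ y=y_\eta^\pm\}$ are in $\Omega$, at a positive distance from $\Gamma$ in the coordinate $w$. At each vertex, replace the part $x>X$ of $\sigma_0$ by the densities $1/(2\pi\beta^\pm)$ on these half-lines. We do this in two steps. Passing from the sides to the half-lines $y=y^\pm$ changes the potential by $O(\e^{-\delta X})$ in the norm $\|\cdot\|_*$, by \eqref{sides} and $(*)$. Passing from $y^\pm$ to $y_\eta^\pm$ changes it by $O(\sqrt\eta+\e^{-\delta X})$. On the part of $\Gamma$ outside $\{x>X\}$, this follows from $(*)$. On the part $x>X$, we apply $(*)$ to the complementary half-lines, and note that the change for the full lines is $O(\e^{-\delta x})$, by \eqref{matrix} and \eqref{sides}.

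What remains of $\sigma_0$ has compact support in $\D$. We cut it into small arcs, translate each of them slightly into $\Omega$, and then take Riemann sums. The resulting change of potential is as small as we wish in the norm $\|\cdot\|_*$. With $\eta$ small and then $X$ large, we get a positive measure $\sigma_1$ on $\Omega$, made of finitely many atoms and of the $2k$ half-lines, such that
\[
\|G_{\sigma_1}-1\|_*\le\eps/2 .
\]
This measure is now fixed, and the constants in the rest of this proof may depend on it.
\smallskip

2) \emph{We take $V$ into account.} Let $(d^+,d^-)$ be the preimage of $(v^+,v^-)$ under \eqref{matrix}. Let $\tau$ be the signed measure with densities $d^\pm-\alpha x/(2\pi\beta^\pm)$ on the half-lines. Since $g$ is even in $x-x'$, the same densities on the full lines would have potential $v^\pm-\alpha x$ on $y=y^\pm$. So, by \eqref{sides} and \eqref{V}, $G_\tau-V$ is bounded on $\Gamma$ and tends to $0$ at the vertices.

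Let $\sigma$ be the measure $\frac12(E\sigma_1+\tau)$, with its parts $x>\ell_j-E^{1/4}$ removed. It is positive, and its density on the remaining segments is $\approx\ell_j-x\ge E^{1/4}$. On the portion of $\Gamma$ before the cuts, which meets $O(E)$ pieces, $E+V$ is positive, $G_\tau-V$ has norm $o(E)$, and the potential of the removed parts has norm $O(E^{1/4})$. On the portion beyond the cuts, $G_\sigma$ and $(E+V)^+$ both have norm $O(E^{1/2})$. Hence
\[
\|2G_\sigma-(E+V)^+\|_*\le\eps E/2+o(E).
\]

3) \emph{We discretize $\sigma$}, using centres of mass as in \cite{Totik}. We replace the mass of each atom by its integer part. We cut each segment into intervals of mass $1$, and discard a remainder of mass less than $1$. These operations change the potential by $O(1)$ in the norm $\|\cdot\|_*$. We then replace each interval by a unit mass at its centre of mass. If the interval has length $h$, Taylor's formula shows that the cost is $O(h^2)$, since the segments stay away from $\Gamma$. We have $h\lesssim E^{-1/4}$, and the total length is $O(E)$, so the total cost is $O(E^{3/4})$. The final measure is a finite sum of unit masses, and its potential is $\log(1/|B|)$ for a Blaschke product $B$ with the required properties. \qed
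\medskip

\noindent{\bf Proof of Theorem~\ref{poly}.} Let $N(E)$ be the number of $n$ such that $[a_n(C_\varphi)]^2>\e^{-E}$. Fix $0<\eps<1$, and let $B$ be given by Lemma~\ref{blaschke} with $\eps^2$ in place of $\eps$. Put $u=2\log|B|+(E+V)^+$.

At most $\eps E$ pieces satisfy $\sup|u|>\eps$. The pieces have bounded hyperbolic diameter, so for each of them there is a point $p\in\Omega$ with $g(\cdot,p)\ge1/C$ on the piece. For each piece where $\sup|u|>\eps$, we put at $p$ a zero of order $\lceil C\sup|u|\rceil$. This defines a Blaschke product $B_1$ such that
\begin{equation}\label{B1}
\deg B_1\le C\eps E\qquad\text{and}\qquad |u|\le\eps+2\log(1/|B_1|)\quad\text{on }\Gamma .
\end{equation}

1) \emph{Upper bound.} By \eqref{B1}, $|BB_1|^2\e^V\le\e^{\eps-E}$ on $\Gamma$. By \eqref{norms} and \eqref{embedding}, the restriction of $C_\varphi$ to $BB_1H^2$ has norm at most $\e^{(\eps-E)/2}$. Hence
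\begin{equation}\label{upper}
N(E-\eps)\le\deg B+\deg B_1\le\mathcal M(E)+C\eps E .
\end{equation}

2) \emph{Lower bound.} Consider the rational functions $r$, bounded at infinity, whose poles are among the zeros of $B$ and which vanish at the vertices and at the poles of $B_1$ on the Riemann sphere, multiplicities being counted. They form a space of dimension at least $\deg B-\deg B_1-k$. For such an $r$, the function $f=FBr$ is in $H^2$, and
\[
I:=\int_\T|r|^2\,d\nu=2\pi\|f\|_{H^2}^2 .
\]
All the poles of $B_1r$ are in $\Omega$. By \eqref{B1}, $|B_1|^2\le\e^{E+\eps}|B|^2\e^V$ on the set where $V\ge-E$. So Lemma~\ref{green} and \eqref{norms} give
\begin{equation}\label{split}
I\le\int_\Gamma|B_1r|^2\,d\nu\le2\pi\,\e^{E+\eps}\|C_\varphi f\|_{H^2}^2+\int_{\{V<-E\}}|r|^2\,d\nu .
\end{equation}

We claim that the last integral is $o(I)$, uniformly in $r$. Let $\rho=\exp(-\ell_j+E^{1/4}/2)$, and let $\Delta$ be the disk of centre $\xi_j$ and radius $2\rho$. The $O(E^2)$ zeros of $B$ are at distance $\gtrsim\rho\exp(E^{1/4}/2)$ from $\xi_j$. Hence $r$ is holomorphic in $\Delta$, and $\log(1/|B|)\lesssim E^2\exp(-E^{1/4}/2)$ in $\Delta\cap\D$. Now $|Br|^2$ is subharmonic in $\D$, and $|r|^2$ is subharmonic outside $\D$, so both are majorized by Poisson integrals. This gives
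\[
|r(z)|^2\lesssim\int_\T\frac{|r(\zeta)|^2}{|\zeta-z|}\,|d\zeta|,\qquad z\in\Delta\setminus\T .
\]
The mean of $1/|\zeta-z|$ over $z\in\Delta$ is $\lesssim1/|\zeta-\xi_j|\lesssim|\nabla\omega(\zeta)|$. So the mean of $|r|^2$ over $\Delta$ is $\lesssim I$. Since $r(\xi_j)=0$, Schwarz's lemma gives $|r(z)|^2\lesssim I\,|z-\xi_j|^2/\rho^2$ for $|z-\xi_j|\le\rho$. Near $\xi_j$, the set $\{V<-E\}$ is contained in $\{x\ge\ell_j-C\}$. Its contribution is therefore $\lesssim I\exp(-E^{1/4})$, which proves the claim.

For large $E$, \eqref{split} now gives $\|C_\varphi f\|_{H^2}^2>\e^{-E-2\eps}\|f\|_{H^2}^2$ whenever $r\ne0$. Hence
\begin{equation}\label{lower}
N(E+2\eps)\ge\deg B-\deg B_1-k\ge\mathcal M(E)-C\eps E .
\end{equation}

Since $\eps$ is arbitrary, \eqref{M}, \eqref{upper} and \eqref{lower} give $2c\sqrt{N(E)}=E+2\log K+o(1)$. This means that $-2\log a_n(C_\varphi)=2c\sqrt n-2\log K+o(1)$, which is \eqref{c}. \qed
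\medskip

Theorem~\ref{poly} has the following consequences.

\begin{proposition}
1) Let $0<\theta<1$ and $\varphi(z)=1/(1+(1-z)^\theta)$. There is $K_\theta>0$ such that
\[
a_n(C_\varphi)\sim K_\theta\,\e^{-\pi(1-\theta)\sqrt{n/(2\theta)}} .
\]

2) Let $\Omega$ be an inscribed curvilinear polygon, and $c$ as in \eqref{c}. Every Schur function $\phi$ with $\phi(\D)\subseteq\Omega$ satisfies $a_n(C_\phi)\lesssim\e^{-c\sqrt n}$. Every univalent Schur function $\phi$ with $\phi(\D)\supseteq\Omega$ satisfies $a_n(C_\phi)\gtrsim\e^{-c\sqrt n}$. Both bounds are attained. For the regular polygon with $k\ge3$ vertices, $c=\pi\sqrt2/(k\sqrt{k-2})$.
\end{proposition}

\noindent{\bf Proof.} 1) This map is univalent, and $1/\varphi(\e^{is})-1=(2\sin(s/2))^\theta\e^{i\theta(s-\pi)/2}$ for $0\le s\le2\pi$. So its image is an inscribed curvilinear polygon with the single vertex $1$, where $\theta_1=\theta$ and $\beta_1^\pm=(1-\theta)\pi/2$.

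2) Let $\varphi$ map $\D$ conformally onto $\Omega$. In the first case $\phi=\varphi\circ u$, and in the second $\varphi=\phi\circ u$, for a Schur function $u$. We conclude by the inequality $a_n(C_uT)\le\|C_u\|\,a_n(T)$. The choice $\phi=\varphi$ shows that the bounds are attained. For the regular polygon, $\theta_j=1-2/k$ and $\beta_j^\pm=\pi/k$. \qed
\medskip

\noindent{\bf Remark.} For the lens map, with the notation of Section~\ref{lens}, we have $J=\theta/W$ and $d\nu=dx/\beta$. Then \eqref{c} and \eqref{K} give $c=\pi(1-\theta)/(2\sqrt\theta)$ and $K=1/\sqrt\theta$, in agreement with Theorem~\ref{main}. For general polygons, our argument gives no rate of convergence. We have not proved that a remainder as small as that of \eqref{formula} holds when the sides are analytic.

\begin{thebibliography}{99}

\bibitem{FM} S. D. Fisher, C. A. Micchelli,
The $n$-width of sets of analytic functions,
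Duke Math. J. 47 (1980), 789--801.

\bibitem{KKMS} T. Kulczycki, M. Kwa\'snicki, J. Ma{\l}ecki, A. St\'os,
Spectral properties of the Cauchy process on half-line and interval,
Proc. London Math. Soc. 101 (2010), 589--622.

\bibitem{LST} A. Laptev, L. Schimmer, L. A. Takhtajan,
Weyl type asymptotics and bounds for the eigenvalues of functional-difference operators for mirror curves,
Geom. Funct. Anal. 26 (2016), 288--305.

\bibitem{LLQR} P. Lef\`evre, D. Li, H. Queff\'elec, L. Rodr\'{\i}guez-Piazza,
Some new properties of composition operators associated with lens maps,
Israel J. Math. 195 (2013), 801--824.

\bibitem{LQR1} D. Li, H. Queff\'elec, L. Rodr\'{\i}guez-Piazza,
On approximation numbers of composition operators,
J. Approx. Theory 164 (2012), 431--459.

\bibitem{LQR2} D. Li, H. Queff\'elec, L. Rodr\'{\i}guez-Piazza,
Estimates for approximation numbers of some classes of composition operators on the Hardy space,
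Ann. Acad. Sci. Fenn. Math. 38 (2013), 547--564.

\bibitem{LQR3} D. Li, H. Queff\'elec, L. Rodr\'{\i}guez-Piazza,
A spectral radius type formula for approximation numbers of composition operators,
J. Funct. Anal. 267 (2014), 4753--4774.

\bibitem{MP} M. Mari\~no, P. Putrov,
ABJM theory as a Fermi gas,
J. Stat. Mech. (2012), P03001.

\bibitem{Parfenov} O. G. Parfenov,
Asymptotics of singular numbers of imbedding operators for certain classes of analytic functions,
Math. USSR Sbornik 43 (1982), 563--571.

\bibitem{Pommerenke} Ch. Pommerenke,
Boundary Behaviour of Conformal Maps,
Springer-Verlag, Berlin (1992).

\bibitem{QS} H. Queff\'elec, K. Seip,
Decay rates for approximation numbers of composition operators,
J. Anal. Math. 125 (2015), 371--399.

\bibitem{Shapiro} J. H. Shapiro,
Composition Operators and Classical Function Theory,
Springer-Verlag, New York (1993).

\bibitem{Totik} V. Totik,
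Weighted Approximation with Varying Weight,
Lecture Notes in Math. 1569, Springer-Verlag, Berlin (1994).

\end{thebibliography}

\end{document}
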